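# The minimum signed edge domination number of an n-vertex graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu asked for the minimum $g(n)$ of the signed edge domination number over all graphs of order $n$. The best known bounds placed $g(n)$ between $-n^2/25$ and about $-n^2/46.63$. We prove that every graph of order $n$ satisfies $\gamma_s'(G)\ge-\frac1{23}\binom n2$, and we determine $g(n)$ exactly for all sufficiently large $n$. The answer is $-\lfloor n(n-1)/46\rfloor+\varepsilon(n)$, where $\varepsilon(n)\in\{0,1,2\}$ is an explicit function of $n$ modulo $23$.

## 1. Introduction

All graphs are finite and simple. A *signed edge domination function* (SEDF) of $G=(V,E)$ is a map $f:E\to\{-1,1\}$ such that, for every edge $e$, the sum of $f$ over $e$ and the edges adjacent to $e$ is at least $1$. The *signed edge domination number* $\gamma_s'(G)$, introduced by Xu [4], is the minimum of $f(E)=\sum_{e\in E}f(e)$ over all SEDFs.

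There are two basic extremal questions about this parameter. The first is how large it can be on $n$ vertices. Xu [5] conjectured the bound $n-1$, and Dong, Ge and Yang [3] proved the bound $(4n-2)/3$. The second is how small it can be, and this is the question we answer.

**Problem** (Xu [4, 5, 6]; see also [1, 2]). Determine
$$g(n)=\min\{\gamma_s'(G):|V(G)|=n\}.$$

Akbari, Bolouki, Hatami and Siami [1] proved $g(n)\ge-n^2/16$ and gave a construction that yields $g(n)\le-(1+o(1))n^2/54$. The best previous bounds are due to Cherkashin and Prozorov [2]:
$$-\frac{n^2}{25}\le g(n)\le-(1+o(1))\frac{n^2}{8(1+\sqrt2)^2},\qquad 8(1+\sqrt2)^2=46.627\ldots$$
We show that neither constant is the true one. Define
$$
\varepsilon(n)=\begin{cases}
0,& n\equiv4,6,7,9,11,13,14,18,20\pmod{23},\\
2,& n\equiv1,3,8\pmod{23},\\
1,&\text{otherwise.}
\end{cases}
$$

**Theorem 1.**

(a) Every graph $G$ of order $n$ satisfies $\gamma_s'(G)\ge-n(n-1)/46$.

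(b) For every $n\ge32$, we have $g(n)\le-\lfloor n(n-1)/46\rfloor+\varepsilon(n)$.

(c) For all sufficiently large $n$,
$$g(n)=-\left\lfloor\frac{n(n-1)}{46}\right\rfloor+\varepsilon(n).$$

Part (c) solves Xu's problem for all but finitely many $n$; we do not compute the threshold. For every $n\ge32$, parts (a) and (b) determine $g(n)$ to within $2$, and exactly in nine residue classes.

Cherkashin and Prozorov also defined a constant $\kappa$ through the corresponding problem for signed graphons, and proved $g(n)=(\kappa+o(1))n^2$. Hence $\kappa=-1/46$.

Section 2 gives the construction. Section 3 proves (a) by a weighted double count, with weights selected by a continuity argument. Section 4 obtains (c) from the error terms of that count. The proofs are self-contained.

**Notation.** Extend $f$ by zero to non-edges, and put
$$s(v)=\sum_{v'\in V}f(vv'),\qquad J=-\sum_{v\in V}s(v)=-2f(E).$$
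For disjoint vertex sets $X,Y$, let $f(X,Y)$ be the sum of $f$ over the edges between them. Write $\xi_+=\max\{\xi,0\}$. As observed in [1, Lemma 1], the definition of an SEDF says exactly that
$$s(v)+s(v')\ge1+f(vv')\qquad\text{for every }vv'\in E. \tag{1}$$
In particular, adjacent vertices satisfy $s(v)+s(v')\ge0$.

## 2. The construction

Our graphs have four vertex classes, with sizes approximately in the ratio $3:4:10:6$. We first record the arithmetic, including a parameter $j$ that is needed only in Section 4.

For integers $T,t,j,h$, put
$$
\begin{gathered}
q=T+t-j,\qquad d=2T-j-h-1,\qquad c=q+d-1-2j,\\
\nu=T+q+c+d,\qquad K=Tc+td-T^2-tq.
\end{gathered}\tag{2}
$$
Let $z=T-3t$ and $\beta=6j+2h+3$. Then $\nu=7T+2t-\beta$ and
$$K=2T^2+2Tt-t^2-(4j+h+2)T-(h+1)t.$$
Using $(7T+2t)^2-23(2T^2+2Tt-t^2)=3z^2$, we obtain
$$\nu=23t+7z-\beta,\qquad 23K=\nu(\nu-1)-Q(j,h,z), \tag{3}$$
where
$$Q(j,h,z)=3z^2+(8j-5h-3)z+\beta(\beta+1).$$

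For $0\le r\le22$, let $Q_r$ be the minimum of $Q(j,h,z)$ over all integers $j,h\ge0$ and $z\in\mathbb Z$ with $7z-\beta\equiv r\pmod{23}$.

**Lemma 2.** Each $Q_r$ is attained with $j=0$. If $n\equiv r\pmod{23}$, then
$$\left\lfloor\frac{n(n-1)-Q_r}{46}\right\rfloor=\left\lfloor\frac{n(n-1)}{46}\right\rfloor-\varepsilon(n).$$

*Proof.* Since $|8j-5h-3|\le(5\beta-9)/2$, we have $Q\ge\beta(\beta+1)-(5\beta-9)^2/48$. This exceeds $102$ when $\beta\ge13$. Also $Q(1,1,z)\ge132$. The following table therefore lists all triples with $Q\le102$. Its entries have the form $r$:$Q$, in increasing order of $z$.

| $(j,h)$ | $Q$ | $z$ | $r$:$Q$ |
|---|---|---|---|
| $(0,0)$ | $3z^2-3z+12$ | $-5,\dots,6$ | **8:102, 15:72, 22:48, 6:30, 13:18, 20:12, 4:12, 11:18, 18:30**, 2:48, 9:72, 16:102 |
| $(0,1)$ | $3z^2-8z+30$ | $-3,\dots,6$ | 20:81, 4:58, 11:41, 18:30, **2:25, 9:26, 16:33, 0:46**, 7:65, 14:90 |
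| $(0,2)$ | $3z^2-13z+56$ | $-2,\dots,6$ | 2:94, 9:72, 16:56, 0:46, **7:42, 14:44, 21:52**, 5:66, 12:86 |
| $(0,3)$ | $3z^2-18z+90$ | $0,\dots,6$ | 14:90, 21:75, **5:66, 12:63, 19:66, 3:75**, 10:90 |
| $(0,4)$ | $3z^2-23z+132$ | $2,\dots,6$ | 3:98, **10:90, 17:88, 1:92**, 8:102 |
| $(1,0)$ | $3z^2+5z+90$ | $-3,\dots,1$ | 16:102, 0:92, 7:88, 14:90, 21:98 |

The bold entries give one minimizer for each residue.

For $r=0,\dots,22$, the remainder $R_r$ of $n(n-1)$ modulo $46$ is, respectively,
$$0,0,2,6,12,20,30,42,10,26,44,18,40,18,44,26,10,42,30,20,12,6,2.$$
In every case $\lceil(Q_r-R_r)/46\rceil=\varepsilon(n)$, as required. ∎

**Proof of Theorem 1(b).** Let $n\ge32$ have residue $r$, and take the bold triple $(0,h,z)$ for $r$. Set $t=(n-7z+\beta)/23$ and $T=3t+z$, so that $\nu=n$.

Every bold triple has $7z-\beta\le26$, so $t\ge1$. We also have $T-t=2t+z\ge2$. This is clear if $z\ge0$. Otherwise $\beta=3$ and $z\ge-5$, so $23(2t+z)=2n+6+9z\ge25$. Finally, $c,d>0$ and $h<q$, because $T\ge3$, $q\ge4$, and $h=4$ occurs only with $z\ge3$.

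Take disjoint sets $A,B,C,D$ of sizes $T,q,c,d$. Since $h<q$, there is a graph $F$ on $B$ in which all degrees equal $h$, except for one degree $h-1$ when $hq$ is odd. Define $(G,f)$ by the following edges.

- All pairs inside $A\cup B$, except the edges of $F$, have sign $+1$.
- All pairs between $A$ and $D$ have sign $+1$.
- All pairs between $A$ and $C$, and all pairs between $B$ and $D$, have sign $-1$.

The vertex sums are
$$
s(v)=\begin{cases}
T+q-1+d-c=T,&v\in A,\\
T+q-1-\deg_F(v)-d=t+h-\deg_F(v)\ge t,&v\in B,\\
-T,&v\in C,\\
T-q=-t,&v\in D.
\end{cases}
$$
Since $t\ge1$ and $T-t\ge2$, condition (1) holds on every edge.

Summing gives $J\in\{K,K-1\}$. As $J$ is even, $f(E)=-\lfloor K/2\rfloor$. Now apply (3) and Lemma 2. ∎

For example, $T=3$, $t=1$, $h=0$ gives class sizes $3,4,8,5$ and weight $-8$. Together with (a), this shows that $g(20)=-8$.

## 3. The lower bound

Fix an SEDF $f$ on a graph of order $n$. We may assume $J>0$. Following [2], put
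$$N=\{v:s(v)<0\},\qquad P=V\setminus N,\qquad p=|P|,\qquad T=\max_{x\in N}(-s(x)).$$
Order $P$ as $v_1,\dots,v_p$ so that $s(v_1)\ge\dots\ge s(v_p)$. A vertex with sum $-T$ has at least $T$ neighbours, all with sum at least $T$. Hence, as noted in [2],
$$p\ge T,\qquad s(v_1),\dots,s(v_T)\ge T. \tag{4}$$

We keep track of the whole distribution of vertex sums, in units of $T$. For $x\in N$, let
$$y_x=\frac{-s(x)}T\in(0,1],\qquad w_x=\frac{|\{v:s(v)\ge-s(x)\}|}T.$$
By (1), all neighbours of $x$ lie among $v_1,\dots,v_{Tw_x}$. In particular, $N$ is independent.

Put $\pi=p/T$. For $0<\xi\le\pi$, define
$$\sigma(\xi)=\frac{s(v_{\lceil T\xi\rceil})}T,\qquad S(\xi)=\int_0^\xi\sigma.$$
Then $\sigma\ge0$ and, for every $x\in N$,
$$1\le w_x\le\pi,\qquad \sigma\ge1\text{ on }(0,1],\qquad \sigma\ge y_x\text{ on }(0,w_x]. \tag{5}$$

### 3.1 A family of inequalities

For real numbers $a\ge1$ and $0\le\tau\le1/3$, define
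$$\rho=\frac{1-\tau}{1+a},\qquad \lambda=\frac{a+\tau}{1+a},\qquad \ell(y)=a+\frac\lambda\rho(1-y).$$
These satisfy
$$\lambda=1-\rho=\tau+\rho a,\qquad \rho a\ge\lambda/2. \tag{6}$$

Call $(a,\tau)$ *admissible* if $a\le\pi$ and $w_x\le\ell(y_x)$ for every $x\in N$ with $y_x>\tau$. Geometrically, the second condition says that all points $(w_x,y_x)$ lie on or below the broken line through $(0,1)$, $(a,1)$ and $(2a+\tau,\tau)$, continued horizontally.

For an admissible pair, give $v_i$ the weight $\omega_i=\min\{1,(aT-i+1)_+\}$. These weights sum to $aT$. Put
$$\psi_x=\frac1T\sum_{i=1}^p\omega_if(xv_i),\qquad \delta_x=\lambda-y_x-\rho\psi_x,\qquad M=\tau\pi+\rho S(a)+S(\pi).$$

**Lemma 3.** If $(a,\tau)$ is admissible, then $\delta_x\ge0$ for all $x\in N$, and
$$J\le\lambda T\left(n-\tfrac12\right)-T^2M-T\sum_{x\in N}\delta_x.$$

*Proof.* Clearly $\psi_x\le a$. Also
$$\psi_x=-y_x-\frac1T\sum_{i\le Tw_x}(1-\omega_i)f(xv_i)\le(w_x-a)_+-y_x. \tag{7}$$
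If $y_x\le\tau$, then $y_x+\rho\psi_x\le\tau+\rho a=\lambda$. If $y_x>\tau$, then (7) and admissibility give
$$y_x+\rho\psi_x\le\lambda y_x+\rho(\ell(y_x)-a)=\lambda.$$
Thus $\delta_x\ge0$.

Edges inside $P$ contribute at most $p-1$ to each $s(v_i)$, so
$$T^2S(a)=\sum_i\omega_is(v_i)\le aT(p-1)+T\sum_{x\in N}\psi_x.$$
Substituting $y_x=\lambda-\rho\psi_x-\delta_x$ into $J=T\sum_xy_x-T^2S(\pi)$, we obtain
$$
\begin{aligned}
J&\le\lambda T(n-p)+\rho aT(p-1)-\rho T^2S(a)-T^2S(\pi)-T\sum_x\delta_x\\
&=\lambda Tn-\rho aT-T^2M-T\sum_x\delta_x.
\end{aligned}
$$
The result follows from (6). ∎

### 3.2 Choosing the parameters

To bound $M$ from below using (5), we choose the broken line so that it meets suitable points $(w_x,y_x)$. Put
$$\theta=\theta(\tau)=1-3\tau(1-\tau).$$
For $\tau\in[0,1/3]$ we have $\tau\le\theta\le1$. Moreover, $\theta(0)=1$ and $\theta(1/3)=1/3$.

**Lemma 4.** There are an admissible pair $(a,\tau)$ and vertices $x_1,x_2\in N$, possibly equal, such that the numbers $y_i=y_{x_i}$ satisfy
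$$\tau\le y_2\le\theta\le y_1\le1,\qquad w_{x_i}\ge\ell(y_i)\quad(i=1,2).$$

*Proof.* For $x\in N$, consider the continuous function
$$a_x(\tau)=\frac{(1-\tau)w_x-\tau(1-y_x)}{2-\tau-y_x},\qquad 0\le\tau\le\tfrac13.$$
The quantities $\ell(y_x)-w_x$ and $a-a_x(\tau)$ have the same sign. Also $a_x(\tau)\le w_x$, with equality when $y_x=1$. Hence
$$a(\tau)=\max\{a_x(\tau):x\in N,\ y_x>\tau\}$$
lies in $[1,\pi]$, and $(a(\tau),\tau)$ is admissible.

Call $\tau$ *good* if this maximum is attained by some $x$ with $y_x\ge\theta(\tau)$. The value $1/3$ is good. From now on, let $\tau$ be the infimum of the good values, and let $a=a(\tau)$.

The finite set $\{x:y_x>\tau'\}$ is the same for all $\tau'\ge\tau$ sufficiently close to $\tau$. By continuity, $\tau$ is therefore good. Let $x_1$ be a maximizer witnessing this. Then $y_1\ge\theta$ and $w_{x_1}=\ell(y_1)$.

If $\tau=0$, then $y_1=\theta=1$, and we take $x_2=x_1$.

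Otherwise choose a strictly increasing sequence $\tau_k\to\tau$ along which a single vertex $x_2$ attains the maximum. No $\tau_k$ is good, so $\tau_k<y_2<\theta(\tau_k)$. Since $y_1>\tau>\tau_k$, we also have $a_{x_2}(\tau_k)\ge a_{x_1}(\tau_k)$. In the limit, $\tau\le y_2\le\theta$ and $a_{x_2}(\tau)\ge a$. The last inequality is equivalent to $w_{x_2}\ge\ell(y_2)$. ∎

Fix the data given by Lemma 4, and write
$$b=a-1\ge0,\qquad u=1-3\tau\ge0.$$
Since $1\le a\le\ell(y_1)\le\ell(y_2)\le\pi$, the bounds (5) imply $M\ge H(y_1,y_2)$, where
$$H(y_1,y_2)=\tau\ell(y_2)+\rho(1+by_1)+1+y_1(\ell(y_1)-1)+y_2(\ell(y_2)-\ell(y_1)).$$

**Lemma 5.** On the rectangle $[\theta,1]\times[\tau,\theta]$,
$$H\ge\frac{23}4\lambda^2+\Delta,\qquad\text{where}\quad \Delta=\frac{(u-b)^2+4b^3+\tau b^2/5}{4(2+b)^2}.$$

*Proof.* Since $\ell$ is affine and decreasing, $H$ is concave in each variable separately. Its minimum is therefore attained at a corner. We have
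$$
\begin{aligned}
H(1,\theta)-H(\theta,\theta)&=(1+\rho)(1-\theta)b\ge0,\\
H(\theta,\tau)-H(\theta,\theta)&=2\tau(\ell(\tau)-\ell(\theta))\ge0.
\end{aligned}
$$
It remains to consider
$$
\begin{aligned}
H(1,\tau)&=a+3a\tau+2\tau^2+\rho a,\\
H(\theta,\theta)&=(\tau+\theta)\bigl(a+3\tau(a+\tau)\bigr)+1-\theta+\rho(1+b\theta).
\end{aligned}
$$
At each of these corners, expansion gives
$$4(2+b)^2\left(H-\tfrac{23}4\lambda^2\right)=(u-b)^2+4b^3+4\tau W,$$
with $W$ as below. It suffices to show that $W\ge b^2/20$.

At $(1,\tau)$,
$$W=b\bigl(8+14b+3b^2+\tau(8+2b)\bigr),$$
and the bound is clear.

At $(\theta,\theta)$,
$$W=(1+\tau)(2+b)^2u^2-2(3+5\tau)ub+(3-4\tau+33\tau^2)b^2+(1-3\tau+9\tau^2)b^3.$$
The last term is nonnegative. Discard it, use $(2+b)^2\ge4$, and complete the square in $u$. This yields
$$W\ge\frac{3-34\tau+91\tau^2+132\tau^3}{4(1+\tau)}\,b^2.$$
Since $132\tau^3+\tau\ge22\tau^2$, the numerator is at least
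$$3-35\tau+113\tau^2\ge3-\frac{1225}{452}>0.28.$$
The denominator is at most $16/3$, so $W\ge b^2/20$. ∎

**Proof of Theorem 1(a).** Completing the square in Lemma 3 gives
$$\frac{(n-\frac12)^2}{23}-J\ \ge\ \frac{23}4\left(\lambda T-\frac{2n-1}{23}\right)^2+T^2\left(M-\frac{23}4\lambda^2\right)+T\sum_{x\in N}\delta_x. \tag{8}$$
All terms on the right are nonnegative, by Lemmas 3 and 5. Hence $23J\le n(n-1)+1/4$. By integrality, $23J\le n(n-1)$, and so $f(E)\ge-n(n-1)/46$. ∎

## 4. The exact value

We now prove Theorem 1(c). Let $n$ be large, let $(G,f)$ attain $g(n)$, and put $m=n/23$. We keep the notation of Section 3. All implied constants are absolute.

By parts (a) and (b),
$$J=\frac{n(n-1)}{23}+O(1). \tag{9}$$
Each of the three terms on the right of (8) is therefore $O(1)$.

### Step 1. The parameters

The first term of (8) gives $\lambda T=2m+O(1)$. Since $\lambda\le1$ and $T\le n$, it follows that $T=\Theta(n)$. The second term and Lemma 5 then give $\Delta=O(n^{-2})$.

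The formula for $\Delta$ shows successively that $b=o(1)$, that $u-b=O(1/n)$, and that $\tau=1/3-o(1)$. Its term $\tau b^2/5$ now gives $b=O(1/n)$, and hence $u=O(1/n)$. Consequently,
$$\tau,\ \theta,\ y_2,\ \rho=\tfrac13+O(1/n),\qquad \lambda=\tfrac23+O(1/n),$$
and $\ell(y)=7/3+O(1/n)$ for $y\in[\tau,\theta]$.

Define the integer $t=-s(x_2)=Ty_2$. Then
$$T=3m+O(1),\qquad t=m+O(1).$$

### Step 2. The vertices with nonnegative sum

Let $\phi(y)=H(y,y)$. On $[\tau,\theta]$, an interval of length $O(1/n)$, we have
$$\phi'(y)=\ell(y)-(\tau+y)\frac\lambda\rho-1+\rho b=O(1/n).$$
By Lemma 5,
$$\phi(y_2)=\phi(\theta)+O(n^{-2})\ge\tfrac{23}4\lambda^2-O(n^{-2}).$$
The second term of (8) now gives $M-\phi(y_2)\le O(n^{-2})$. On the other hand,
$$M-\phi(y_2)=\tau\bigl[\pi-\ell(y_2)\bigr]+\rho\bigl[S(a)-1-by_2\bigr]+\bigl[S(\pi)-1-y_2(\ell(y_2)-1)\bigr].$$
All three brackets are nonnegative by (5), so each is $O(n^{-2})$.

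The first bracket gives $p-T\ell(y_2)=O(1/n)$, and in particular $p=7m+O(1)$. The integer $Tw_{x_2}$ lies between $T\ell(y_2)$ and $p$, so it equals $p$. Thus every vertex of $P$ has sum at least $t$.

Put
$$A=\{v_1,\dots,v_T\},\qquad B=P\setminus A,\qquad q=|B|=4m+O(1).$$
Since $\ell(y_2)\le\pi$, the third bracket gives
$$\sum_{v\in A}(s(v)-T)+\sum_{v\in B}(s(v)-t)=O(1). \tag{10}$$
Every summand is a nonnegative integer. Hence all vertices of $B$ have sum $t+O(1)$, and only $O(1)$ of them have sum greater than $t$.

### Step 3. The vertices with negative sum

Put
$$C=\{x\in N:s(x)<-t\},\qquad D=N\setminus C,\qquad d=|D|.$$
For $x\in C$, (10) implies $w_x\le1+O(1/n)$. By (7),
$$\delta_x\ge\lambda(1-y_x)-O(1/n).$$
The third term of (8) gives $\delta_x=O(1/n)$. Therefore $s(x)=-T+O(1)$.

Every $v\in B$ then satisfies $s(x)+s(v)=-2m+O(1)<0$. By (1), there are no edges between $C$ and $B$.

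### Step 4. Reduction to Lemma 2

Let
$$L=-\sum_{x\in N}s(x)=-f(N,A)-f(D,B).$$
Step 2 gives $J\le L-T^2-tq$. By the definitions of $T$ and $D$,
$$L\le T|C|+td. \tag{11}$$

For a second bound on $L$, note that each vertex of $A$ has sum at least $T$ and receives at most $p-1$ from edges inside $P$. Thus
$$-f(N,A)\le T(p-1-T)=T(q-1).$$
The same argument for $B$ gives $-f(D,B)\le q(p-1-t)$. Trivially $-f(D,B)\le qd$. Finally, each $x\in D$ satisfies
$$-f(\{x\},B)=f(\{x\},A)-s(x)\le T+t.$$
Together these yield
$$L\le T(q-1)+\min\{qd,\ (T+t)d,\ q(p-1-t)\}. \tag{12}$$

We know that $L\ge J+T^2+tq=36m^2+O(m)$ and $|C|+d=16m+O(1)$. Inequalities (11) and (12) give, respectively,
$$L\le48m^2-2md+O(m),\qquad L\le12m^2+4md+O(m).$$
It follows that $d=6m+O(1)$ and $|C|=10m+O(1)$.

Define the integers
$$j=T+t-q,\qquad h=2T-j-1-d=p-1-t-d.$$
Define $c,\nu,K,z$ as in Section 2, and put $k=|C|-c$. The integers $j,h,z,k$ are all $O(1)$, and $\nu=n-k$. By (3),
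$$K=\frac{n(n-1)}{23}-2km+O(1). \tag{13}$$

A direct calculation gives $T(q-1)+qd-Tc-td=j(j+h+1)$. Hence (11) and (12) imply
$$J\le K+kT,\qquad J\le K+j(j+h+1)+\min\{0,jd,hq\}. \tag{14}$$
Comparing these with (9) and (13), we obtain
$$0\le km+O(1),\qquad 0\le-2km+\min\{0,jd,hq\}+O(1).$$
For large $n$, the first inequality forces $k\ge0$. Since $d$ and $q$ grow linearly with $n$, the second then forces
$$k=0,\qquad j\ge0,\qquad h\ge0.$$

Thus $\nu=n$, and $(j,h,z)$ is one of the triples in the definition of $Q_r$, where $r$ is the residue of $n$. By (14) and (3),
$$J\le K\le\frac{n(n-1)-Q_r}{23}.$$
Since $g(n)=-J/2$ is an integer, Lemma 2 gives
$$g(n)\ge-\left\lfloor\frac{n(n-1)-Q_r}{46}\right\rfloor=-\left\lfloor\frac{n(n-1)}{46}\right\rfloor+\varepsilon(n).$$
Together with (b), this proves (c). ∎

## 5. Remarks

**Connectivity.** In our construction, each vertex of $A$ is adjacent to every other vertex. For large $n$, the minimum $g(n)$ is therefore attained by a $(3n/23-O(1))$-connected graph.

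**A conjecture of Dong, Ge and Yang.** Conjecture 3 of [3] proposes a different lower bound: $\gamma_s'(G)\ge2|V|-|E|$ for every $2$-connected graph with no two adjacent vertices of degree $2$. This is false.

Take a wheel with $k\ge3$ spokes and subdivide each spoke once. The resulting graph satisfies the hypotheses. Give sign $-1$ to the $k$ edges joining subdivision vertices to the rim, and sign $+1$ to all other edges. The vertex sums are $k$ at the hub, $0$ at the subdivision vertices and $1$ on the rim, so (1) holds. The total weight is $k$, whereas $2|V|-|E|=k+2$.

**What remains open.** We do not determine $g(n)$ for the finitely many orders not settled by Theorem 1. Xu's upper-bound conjecture $\gamma_s'(G)\le n-1$ is a separate problem and is not resolved here.
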